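\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ld}{l_{1}^{\downarrow}}
\newcommand{\pf}[1][Proof]{\noindent\textbf{#1. }}
\newcommand{\epf}{\ \rule{0.5em}{0.5em}\bigskip}

\begin{document}
\title{The entrance boundary and the equilibria of self-similar fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-similar fragmentation with index $\alpha<0$ destroys any finite mass in finite time. It can therefore have been running since time $-\infty$ only if it started from an infinite mass. For every conservative dislocation measure, we determine all such eternal fragmentations whose mass is finite at each time. The extreme ones are in bijection with the completely monotone functions $g$ on $\mathbb{R}$ that vanish at $+\infty$, the extinction time having distribution function $e^{-g}$. They are exactly the limits of fragmentations started from deterministic configurations in the remote past, and the extinction time alone decides whether such a limit exists. We then allow the mass to remain infinite and classify the stationary states, under a moment condition and a non-lattice condition on the dislocation measure. A non-empty stationary state exists if and only if $\alpha<-1$, and the extreme ones then form a one-parameter family.
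\end{abstract}

\textbf{A.M.S. Classification. }60J25, 60J50, 60J80, 60F05.

\section{Introduction and main results}

In a self-similar fragmentation, particles break independently of one another, at a rate proportional to their mass raised to a power $\alpha$. When $\alpha<0$, nothing but dust remains after a finite time. Haas \cite{H07} let the initial mass tend to infinity and observed the process over a fixed interval of time. Under a regular variation assumption, she showed that the initial particle turns into a source of immigration. For the Brownian fragmentation, this source is the spine of the infinite continuum random tree of Aldous.

In that limit the infinite particle is still present. Our goal is to find out what can be seen once the infinite mass has been broken into finite pieces. We start from arbitrary configurations $\bs^n$, wait for arbitrary times $T_n\to\infty$, and ask for all possible limits of
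\[
(F^{(\bs^n)}(T_n+t),\ t\geq -T_n).
\]
This is the entrance boundary problem, which was solved for the multiplicative coalescent by Aldous and Limic \cite{AL} and for the additive coalescent by Aldous and Pitman \cite{AP}. We solve it for all conservative self-similar fragmentations with a negative index. We then ask whether a supply of infinitely many finite particles can keep a fragmentation in a stationary state, without any immigration.

The processes are defined in Subsection 1.1 and the results are stated in Subsection 1.2. Section 2 contains the proofs for the entrance boundary, and Section 3 those for stationary states. A lemma on exponential functionals is proved in the Appendix.

\subsection{Fragmentations, eternal fragmentations and equilibria}

\subsubsection{Self-similar fragmentations}

Let $\ld$ be the set of non-increasing summable sequences $\bs$ of non-negative numbers, with the distance given by the norm $\|\bs\|=\sum_i|s_i|$. The null sequence is denoted by $\mathbf 0$. We fix an index $\alpha<0$, write
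\[
a:=-\alpha>0,
\]
and fix a non-zero measure $\nu$ on $\{\|\bs\|=1,\,s_1<1\}$ that integrates $1-s_1$. In the $(\alpha,\nu)$-fragmentation, a mass $x$ is replaced by the masses $xs_1,xs_2,\ldots$ at rate $x^{\alpha}\nu(\dd\bs)$. There is no erosion.

We write $F^{(\bs)}$ for the process started from $\bs$ and $P_t(\bs,\cdot)$ for its transition kernel. We identify $x>0$ with $(x,0,\ldots)$, and set $F:=F^{(1)}$, so that $F^{(x)}$ is distributed as $xF(x^{-a}\cdot)$. These processes are c\`adl\`ag in $\ld$ and have no fixed time of discontinuity. The branching property holds at stopping times, and also when each fragment is stopped on first passing below a given level. We refer to \cite{Be,B01,B02,Bbook} and to Proposition 2 of \cite{H07} for these facts. Throughout, $C$ and $c$ denote positive constants whose values may change.

The extinction time $\zeta:=\inf\{t:F(t)=\mathbf 0\}$ has a finite exponential moment (\cite{H03}, Proposition 14). In particular,
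\begin{equation}\label{Hbound}
H(t):=P(\zeta>t)\leq Ct^{-1/a}.
\end{equation}

\noindent\textbf{Tagged fragment. }Let $X(t)$ be the mass of the fragment that contains a point chosen uniformly in the initial particle. We write $P_x$ when $X(0)=x$, and $P$ when $x=1$. For $f\geq0$, with the convention that null masses do not contribute,
\begin{equation}\label{mto}
E\Big[\sum\nolimits_i f(F_i^{(x)}(t))\Big]=xE_x\left[f(X(t))/X(t)\right].
\end{equation}
By \cite{B01,B02}, $X(x^a\int_0^re^{-a\xi(v)}\dd v)=xe^{-\xi(r)}$ for $r\geq 0$, where $\xi$ is a subordinator with no drift, no killing and L\'evy measure $\Pi(\dd w)=\sum_i e^{-w}\nu(-\log s_i\in\dd w)$. Thus $X$ reaches $0$ at time $x^aI$, where
\[
I:=\int_0^\infty e^{-a\xi(r)}\dd r,\qquad\text{and}\qquad G(t):=P(I>t)=E\|F(t)\|.
\]

\begin{lemma}\label{Gumbel}
The function $G$ is positive, and there is a continuous non-decreasing function $\lambda:[0,\infty)\to(0,\infty)$ such that, as $t\to\infty$, locally uniformly in $s\in\mathbb R$,
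\[
\frac{G(t+s/\lambda(t))}{G(t)}\to e^{-s}\qquad\text{and}\qquad\frac{\lambda(t+s/\lambda(t))}{\lambda(t)}\to1 .
\]
Moreover, $\lambda(t)$ tends to the total mass of $\nu$.
\end{lemma}

Haas and Rivero \cite{HR} proved this under a regularity assumption on $\Pi$; see also \cite{MS}. We need it without that assumption, and give a proof in the Appendix.

\subsubsection{Eternal fragmentations and equilibria}

\begin{definition}
$\mathrm{(i)}$ An eternal fragmentation is an $\ld$-valued Markov process $(\mathcal F(t),t\in\mathbb R)$ with transition kernel $(P_t)$. It is extreme if its law is not a non-trivial mixture of laws of eternal fragmentations.

$\mathrm{(ii)}$ Let $Z$ be a random point measure on $(0,\infty)$, a.s.\ finite on compact sets. Let its atoms fragment independently, and call $Z_t$ the point measure of the masses present at time $t$. We call $Z$ an equilibrium if $Z_t$ is distributed as $Z$ for all $t\geq0$.
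\end{definition}

No moment is assumed to be finite in either definition. The atoms of $Z$ may accumulate both at $0$ and at $\infty$.

\subsection{Main results}

Eternal fragmentations will be built from a single distribution, the Yaglom limit of $F$.

\begin{proposition}\label{Yaglom}
As $t\to\infty$, the law of $\lambda(t)^{1/a}F(t)$ given $\zeta>t$ converges weakly to a probability $\bQ$ on $\ld\setminus\{\mathbf 0\}$. On this set, $\bQ P_s=e^{-s}\bQ$ for all $s\geq0$. Furthermore $H(t)\sim c_0\lambda(t)^{1/a}G(t)$ for some $c_0\in(0,\infty)$.
\end{proposition}

For $r>0$, let $\bQ_r$ be the image of $\bQ$ under $\bs\mapsto r^{-1/a}\bs$. By self-similarity, $\bQ_rP_s=e^{-rs}\bQ_r$ on $\ld\setminus\{\mathbf 0\}$. Let $\mathcal L$ be the set of measures $\Lambda$ on $(0,\infty)$ such that
\[
\widehat\Lambda(t):=\int e^{-rt}\Lambda(\dd r)<\infty\quad\text{for all }t\in\mathbb R .
\]
By Bernstein's theorem, the functions $\widehat\Lambda$ are the completely monotone functions on $\mathbb R$ that vanish at $+\infty$. Given $\Lambda\in\mathcal L$ and $t\in\mathbb R$, take a Poisson family of sequences with the finite intensity
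\[
\int e^{-rt}\,\bQ_r\,\Lambda(\dd r),
\]
and let $\pi_t^\Lambda$ be the law of the decreasing rearrangement of all their terms. The marking theorem for Poisson measures gives $\pi_t^\Lambda P_s=\pi_{t+s}^\Lambda$. Hence there is an eternal fragmentation with these marginals. We call its law $\mathbf P^\Lambda$.

\begin{theorem}\label{boundary}
The laws of the extreme eternal fragmentations are the $\mathbf P^\Lambda$, $\Lambda\in\mathcal L$. They are mutually singular, and the law of every eternal fragmentation is a mixture of them in a unique way. Under $\mathbf P^\Lambda$, the extinction time has distribution function $\exp(-\widehat\Lambda(t))$.
\end{theorem}

An extreme eternal fragmentation is thus determined by the law of its extinction time, and the laws that occur depend neither on $\alpha$ nor on $\nu$. The extinction time also determines the domains of attraction.

\begin{theorem}\label{limits}
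Let $\bs^n\in\ld$ and $T_n\to\infty$, and let $\zeta_n$ be the extinction time of $F^{(\bs^n)}$. The following assertions are equivalent.

$\mathrm{(i)}$ For each $t\in\mathbb R$, $F^{(\bs^n)}(T_n+t)$ converges in law in $\ld$.

$\mathrm{(ii)}$ $\zeta_n-T_n$ converges in law in $[-\infty,\infty)$ to a variable $\zeta_\infty$ such that $P(\zeta_\infty\leq t)>0$ for all $t\in\mathbb R$.

\noindent In that case $P(\zeta_\infty\leq t)=\exp(-\widehat\Lambda(t))$ for some $\Lambda\in\mathcal L$, and the law of $F^{(\bs^n)}(T_n+\cdot)$ converges to $\mathbf P^\Lambda$ for the Skorohod topology on each half-line $[t,\infty)$. Every $\Lambda\in\mathcal L$ arises in this way.
\end{theorem}

\noindent\textbf{Example. }Choose $z_n$ with $nH(z_n)\to1$. Start from $n$ particles of mass $m_n=\lambda(z_n)^{1/a}$ and take $T_n=z_n\lambda(z_n)$. Then $P(\zeta_n\leq T_n+t)\to\exp(-e^{-t})$, so the limit is $\mathbf P^{\delta_1}$. Here $m_n\to\infty$ exactly when $\nu$ is infinite.

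\bigskip

We turn to equilibria, for which we assume that
\begin{equation}\tag{M}\label{M}
\begin{array}{l}
\text{- }\int\sum_{i\geq2}s_i^{q}\,\nu(\dd\bs)<\infty\text{ for some }q<1,\\[0.1cm]
\text{- }\Pi\text{ is not carried by a lattice }w\mathbb N,\ w>0.
\end{array}
\end{equation}
The Brownian and stable dislocation measures satisfy (\ref{M}). Under this assumption $\xi(1)$ has an exponential moment, and we set $\mu:=E[\xi(1)]$.

For $\rho\geq0$ and $m>0$, let particles of mass $m$ immigrate at the times of a Poisson process on $(-\infty,0]$ with rate $\rho/m$, and then fragment. Call $Z^{(m),\rho}$ the point measure of the masses at time $0$. This is a stationary fragmentation with immigration, as studied in \cite{H05}, and $\rho$ is its flux of mass.

\begin{theorem}\label{equilibria}
Assume $(\ref{M})$.

$\mathrm{(i)}$ If $-1\leq\alpha<0$, the only equilibrium is $Z=0$.

$\mathrm{(ii)}$ If $\alpha<-1$, then as $m\to\infty$, $Z^{(m),\rho}$ converges in law, for the vague topology, to an equilibrium with intensity $\rho\mu^{-1}x^{-\alpha-2}\dd x$. Call its law $\chi_\rho$. The laws of the equilibria are exactly the mixtures of the $\chi_\rho$, $\rho\geq0$, and the mixing measure is unique.
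\end{theorem}

We do not treat non-stationary processes whose mass remains infinite, nor equilibria when (\ref{M}) fails.

\bigskip

\noindent\textbf{Related work. }For the tagged fragment, quasi-stationary distributions and Yaglom limits were studied in \cite{H10,HR}, building on a factorization of Bertoin and Yor \cite{BY}. Lemma \ref{tagged} (i) below comes from this line of work. Haas \cite{H21} obtained the tail of $\zeta$, under a regularity assumption on $\nu$, by comparing it with that of $I$. Goldschmidt and Haas \cite{GH} constructed one $\sigma$-finite invariant measure on $\ld$, for stable fragmentations and for a class of finite measures $\nu$, from the behavior of $F$ near $\zeta$. For the entrance boundary of Galton--Watson processes, see \cite{AR}. We know of no earlier classification of eternal self-similar fragmentations or of their equilibria.

The index $-1$ is known to be a threshold for the number of fragments \cite{B03} and for the regularity of the formation of dust \cite{H04}. Theorem \ref{equilibria} is the counterpart of the dichotomy between low and high dimensions for critical spatial branching. See Kallenberg \cite{K} for this dichotomy, and Bramson, Cox and Greven \cite{BCG1,BCG2}, who removed the assumption of finite intensity for Brownian particles by analytic methods. Here that assumption is avoided by means of the maximal ergodic inequality.

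\section{Proofs: the entrance boundary}

\subsection{Heuristic description}

As in \cite{H07}, follow the largest piece at each dislocation, and call it the \textit{leading fragment}. Any other piece has at most half the mass of its parent, so its lifetime is shortened by a factor at least $2^a$. Consequently, if the process survives for an unusually long time, all survivors have left the leading fragment only recently. This reduces Proposition \ref{Yaglom} to a first moment computation.

Next, start from many particles in the remote past. Those that have descendants at time $0$ form an approximately Poisson family. Each contributes a sequence with law close to $\bQ_r$, where $r$ is the rate at which its survival probability is decaying. Very small rates would create huge masses at time $0$. Very large rates would force a huge total mass slightly earlier. What remains is described by a measure $\Lambda$.

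\subsection{Proof of Proposition \ref{Yaglom}}

For large $t$ we have $G(t+1/\lambda(t))\leq e^{-1/2}G(t)$. Since $\lambda$ is non-decreasing, this can be iterated, and gives
\begin{equation}\label{decay}
G(t+s/\lambda(t))\le Ce^{-s/2}G(t),\qquad s,t\geq0 .
\end{equation}
In particular $\int_t^\infty G\leq CG(t)/\lambda(t)$. For $0\leq u<t$, let $M'(u,t)$ be the total mass of the fragments at time $t$ that do not descend from the leading fragment at time $u$.

\begin{lemma}\label{tagged}
$\mathrm{(i)}$ Given $X(t)>0$, the variable $\lambda(t)^{1/a}X(t)$ converges in law, as $t\to\infty$, to a variable $V$ with values in $(0,\infty)$.

$\mathrm{(ii)}$ $E[M'(u,t)]\leq CG(t)/((t-u)\lambda(t))$.
\end{lemma}

\pf (i) By the Markov property, $(I-t)_+$ has the law of $X(t)^aI'$, where $I'$ is an independent copy of $I$. By Lemma \ref{Gumbel}, the law of $\lambda(t)(I-t)$ given $I>t$ tends to the standard exponential law. So for real $v$,
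\[
E\left[(\lambda(t)X(t)^a)^{iv}\mid X(t)>0\right]E[I^{iv}]\to\Gamma(1+iv)\neq0 .
\]
Hence $E[I^{iv}]\neq 0$, and L\'evy's continuity theorem applies to $\log(\lambda(t)X(t)^a)$.

(ii) If the tagged point is counted in $M'(u,t)$, then $X(t)>0$, and at some time $v\leq u$ the process $X$ has a jump of ratio at most $1/2$. Such jumps occur at rate $\Pi([\log2,\infty))X(v)^{-a}$. With $z_v:=(t-v)X(v)^{-a}$, the compensation formula gives
\[
E[M'(u,t)]\leq C\int_0^uE\left[z_vG(2^az_v);X(v)>0\right]\frac{\dd v}{t-v}.
\]
Fix $b\in(1,2^a)$. By (\ref{decay}), $zG(2^az)\leq CG(bz)$ for all $z\geq0$. By the Markov property, $E[G(bz_v);X(v)>0]=G(t+(b-1)(t-v))$. The bound is therefore at most $C(t-u)^{-1}\int_t^\infty G$.\epf

\pf[Proof of Proposition \ref{Yaglom}] Fix $K\geq2$. For $t$ large, set
\[
\omega:=\lambda(t)^{1/a},\qquad u:=t-K/\lambda(t),\qquad t':=t-1/\lambda(t).
\]
Let $N'$ be the number of fragments at time $u$, other than the leading one, that have descendants at time $t$. Apply (\ref{Hbound}) to each fragment counted in $M'(u,t')$, and then Lemmas \ref{tagged} and \ref{Gumbel}. For $t$ large enough,
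\begin{equation}\label{side}
E\Big[\sum\nolimits_{i\geq2}H\big(K(\omega F_i(u))^{-a}\big)\Big]\leq E[N']\leq C\omega E[M'(u,t')]\leq\frac CK\,\omega G(t),
\end{equation}
where $C$ does not depend on $K$. Consider the following measures, restricted to $\ld\setminus\{\mathbf0\}$:
\[
R_t:=\frac{P(\omega F(t)\in\cdot)}{\omega G(t)},\qquad
R_{t,K}:=\frac{E\left[\sum_iP_K(\omega F_i(u),\cdot)\right]}{\omega G(t)} .
\]
Their numerators receive the same contribution from the event that at most one fragment at time $u$ has descendants at time $t$. By (\ref{side}), $R_t$ and $R_{t,K}$ are thus within $C/K$ in total variation. By (\ref{mto}),
\[
R_{t,K}=\frac{G(u)}{G(t)}\,E\left[\frac{P_K(\omega X(u),\cdot)}{\omega X(u)}\;\Big|\;X(u)>0\right].
\]
The measures $x^{-1}P_K(x,\cdot)$ on $\ld\setminus\{\mathbf0\}$ have bounded masses, by (\ref{Hbound}). They are weakly continuous in $x$, except where $Kx^{-a}$ is an atom of $\zeta$. So, for $K$ outside a countable set, $R_{t,K}$ converges weakly to
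\[
R^K:=e^KE[V^{-1}P_K(V,\cdot)].
\]
The total variation distance between $R^K$ and $R^{K'}$ is at most $C/K+C/K'$. Hence $R^K$ converges in total variation to a finite measure $R$ as $K\to\infty$, and $R_t\to R$ weakly. From $R^KP_s=e^{-s}R^{K+s}$ we get $RP_s=e^{-s}R$.

It remains to show that $R\neq0$. Let $M''$ be the mass at time $t$ that descends from the leading fragment at time $u$ if that fragment has mass at most $L/\omega$, and let $M''=0$ otherwise. Then
\[
\frac L\omega H(t)\geq E[M'']\geq G(t)-E[M'(u,t)]-P(\omega X(u)>L).
\]
By Lemma \ref{tagged}, we can choose $K$ and then $L$ so that the right side exceeds $G(t)/2$ for large $t$. The total mass $c_0$ of $R$ is therefore positive, and we take $\bQ=R/c_0$.\epf

We record some consequences. First, Lemma \ref{Gumbel} and (\ref{decay}) now hold with $H$ in place of $G$. Next, for all $z\geq0$ and $0\leq s\leq1$,
\begin{equation}\label{local}
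H(z+s/\lambda(z))\geq cH(z),\qquad\lambda(z+s/\lambda(z))\leq C\lambda(z),
\end{equation}
\begin{equation}\label{mass}
P\big(\|F(z)\|\geq c\lambda(z)^{-1/a}\big)\geq cH(z).
\end{equation}
For large $z$ these follow from the proposition and Lemma \ref{Gumbel}, and for bounded $z$ from monotonicity. Last, divide (\ref{side}) by $H(u)\sim e^Kc_0\omega G(t)$. As $H$ is lower semicontinuous, we obtain
\begin{equation}\label{Qside}
e^K\int\sum\nolimits_{i\geq2}H(Ks_i^{-a})\,\bQ(\dd\bs)\leq C/K,\qquad K\geq2 .
\end{equation}

\subsection{Proof of Theorem \ref{limits}}

For $t>-T_n$ and each positive term $x_i$ of $\bs^n$, set
\[
z_i(t):=(T_n+t)x_i^{-a},\qquad p_i(t):=H(z_i(t)),\qquad r_i(t):=x_i^{-a}\lambda(z_i(t)),
\]
and let $\Lambda_{n,t}:=\sum_ip_i(t)\delta_{r_i(t)}$. Thus $p_i(t)$ is the probability that the $i$-th particle has descendants at time $T_n+t$. Note that
\begin{equation}\label{shift}
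z_i(t')=z_i(t)+\frac{(t'-t)r_i(t)}{\lambda(z_i(t))},\qquad z_i(t)\lambda(z_i(t))=(T_n+t)r_i(t).
\end{equation}

\begin{lemma}\label{compact}
Suppose that for every $t\in\mathbb R$,
\[
\mathrm{(a)}\ \limsup_n\int(1\wedge r^{-1/a})\Lambda_{n,t}(\dd r)<\infty,\qquad
\mathrm{(b)}\ \lim_{\delta\to0}\limsup_n\Lambda_{n,t}((0,\delta])=0 .
\]
Then every subsequence has a further subsequence along which, for some $\Lambda\in\mathcal L$ and all $t$, the law of $F^{(\bs^n)}(T_n+t)$ tends to $\pi_t^\Lambda$ and $P(\zeta_n\leq T_n+t)\to\exp(-\widehat\Lambda(t))$.
\end{lemma}

\pf Fix $t$ and $t'$, and consider the indices $i$ for which $r_i(t)$ lies in a given compact subset of $(0,\infty)$. By (\ref{shift}), $z_i(t)\to\infty$ uniformly in these indices. So, again uniformly,
\begin{equation}\label{uniform}
p_i(t)\to0,\qquad\frac{r_i(t')}{r_i(t)}\to1,\qquad\frac{p_i(t')}{p_i(t)}\,e^{(t'-t)r_i(t)}\to1 .
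\end{equation}

For all indices, (\ref{shift}) and the version of (\ref{decay}) for $H$ give
\[
p_i(t)\leq Ce^{-r_i(t-2)}p_i(t-2).
\]
With (a), this shows that the total mass of $\Lambda_{n,t}$ is bounded. Next, if $r_i(t-2)\leq1/2$, then $r_i(t)\leq C$ by (\ref{local}). If $1/2\leq r_i(t-2)\leq L$, then $r_i(t)\leq2L$ for large $n$, by (\ref{uniform}). Therefore, for $L$ large,
\[
\limsup_n\Lambda_{n,t}((2L,\infty))\leq Ce^{-L}\limsup_n\Lambda_{n,t-2}((0,\infty)).
\]
Together with (b), this proves that $(\Lambda_{n,t})_n$ is tight on $(0,\infty)$ for each $t$.

Choose a subsequence along which $\Lambda_{n,0}$ converges weakly to some $\Lambda$. By (\ref{uniform}), $\Lambda_{n,t}$ converges vaguely, hence weakly, to $e^{-rt}\Lambda(\dd r)$. In particular $\Lambda\in\mathcal L$. Tightness and (\ref{uniform}) also give $\sup_ip_i(t)\to0$.

The descendants at time $T_n+t$ of the initial particles form independent sequences, and the $i$-th one has the law of
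\[
r_i(t)^{-1/a}\,\lambda(z_i(t))^{1/a}F(z_i(t)).
\]
By Proposition \ref{Yaglom}, the sum of these laws, restricted to $\ld\setminus\{\mathbf0\}$, converges weakly to $\int e^{-rt}\bQ_r\Lambda(\dd r)$. By the Poisson limit theorem for null arrays, the family of non-null sequences converges in law, together with its cardinality, to a Poisson family with this intensity. Merging finitely many sequences is a continuous operation in $\ld$, and the lemma follows.\epf

\begin{lemma}\label{conditions}
Conditions $\mathrm{(a)}$ and $\mathrm{(b)}$ hold if $(\|F^{(\bs^n)}(T_n+t)\|)_n$ is tight for each rational $t$. They also hold under assertion $\mathrm{(ii)}$ of Theorem \ref{limits}.
\end{lemma}

\pf In the first case, tightness holds for all $t$, since the mass is non-increasing. By (\ref{mass}), the $i$-th particle leaves a mass at least $cr_i(t)^{-1/a}$ with probability at least $cp_i(t)$. Hence, for $\theta>0$,
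\[
E\big[\exp(-\theta\|F^{(\bs^n)}(T_n+t)\|)\big]\leq\exp\Big(-c\int\big(1-e^{-c\theta r^{-1/a}}\big)\Lambda_{n,t}(\dd r)\Big).
\]
Taking $\theta=1$ gives (a), and taking $\theta=\delta^{1/a}$ gives (b).

In the second case, use that $\Lambda_{n,t}((0,\infty))\leq-\log P(\zeta_n\leq T_n+t)$. This gives (a). It also gives (b), because (\ref{local}) and (\ref{shift}) imply that $\Lambda_{n,t}((0,\delta])\leq C\Lambda_{n,t+1/\delta}((0,\infty))$.\epf

\pf[Proof of Theorem \ref{limits}] Lemma \ref{compact} applies under either (i) or (ii). In both cases the number $\exp(-\widehat\Lambda(t))=\pi_t^\Lambda(\{\mathbf0\})$ is prescribed for a dense set of times $t$. So $\Lambda$ does not depend on the subsequence, and both (i) and (ii) hold.

For the Skorohod convergence, by the Markov property at time $T_n+t$, it is enough to show that $F^{(\mathbf y^n)}\to F^{(\mathbf y)}$ in law when $\mathbf y^n\to\mathbf y$ in $\ld$. Build these processes from the same independent copies $F^i$ of $F$. Each component $y_i^nF^i((y_i^n)^{-a}\cdot)$ converges. The limits have no common jump times, so the first $j$ components converge jointly. The others have total mass at most $\sum_{i>j}y_i^n$, which is uniformly small for large $j$. We conclude because decreasing rearrangement is $1$-Lipschitz.

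That every $\Lambda$ arises is shown at the end of the next proof.\epf

\subsection{Proof of Theorem \ref{boundary}}

Let $\mathcal F$ be an eternal fragmentation, and let $\mathcal T:=\bigcap_n\sigma(\mathcal F(t),t\leq-n)$. Conditionally on $\mathcal T$, the process is still an eternal fragmentation. Apply the reverse martingale theorem to a countable convergence-determining class of functions. A.s., for all rational $t$, the measure $P_{n+t}(\mathcal F(-n),\cdot)$ converges weakly to the law of $\mathcal F(t)$ given $\mathcal T$.

Lemmas \ref{conditions} and \ref{compact} therefore apply a.s.\ with $\bs^n=\mathcal F(-n)$ and $T_n=n$. They show that the law of $\mathcal F$ given $\mathcal T$ is $\mathbf P^{\Lambda_*}$, where $\Lambda_*\in\mathcal L$ is defined by
\begin{equation}\label{star}
\exp(-\widehat{\Lambda_*}(t))=\lim_nP_{n+t}(\mathcal F(-n),\{\mathbf0\}).
\end{equation}
Formula (\ref{star}) defines $\Lambda_*$ as a measurable function of the path, the same for all eternal fragmentations. Extremality, mutual singularity and uniqueness of the mixture will thus all follow once we show that $\Lambda_*=\Lambda$ a.s.\ under $\mathbf P^\Lambda$.

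Let $p_K(\bs):=1-P_K(\bs,\{\mathbf0\})$ and $\kappa(K):=e^K\int p_K^2\,\dd\bQ$. Since $\int p_K\,\dd\bQ=e^{-K}$, we have $\kappa\leq1$. For $\varepsilon>0$ there is $C_\varepsilon$ such that $H(z)^2\leq\varepsilon H(z)+C_\varepsilon H(2z)$ for all $z$. Hence
\begin{align*}
p_K(\bs)^2&\leq H(Ks_1^{-a})^2+2\sum\nolimits_{i\geq2}H(Ks_i^{-a})\\
&\leq\varepsilon p_K(\bs)+C_\varepsilon p_{2K}(\bs)+2\sum\nolimits_{i\geq2}H(Ks_i^{-a}).
\end{align*}
By (\ref{Qside}), $\kappa(K)\leq\varepsilon+C_\varepsilon e^{-K}+C/K$, so that $\kappa(K)\to0$. Under $\mathbf P^\Lambda$, the variable $P_{n+t}(\mathcal F(-n),\{\mathbf0\})$ has mean $\exp(-\widehat\Lambda(t))$. By the exponential formula, its second moment is
\[
\exp\Big(-2\widehat\Lambda(t)+\int e^{-rt}\kappa(r(n+t))\Lambda(\dd r)\Big)\to\exp(-2\widehat\Lambda(t)).
\]
The limit in (\ref{star}) is therefore deterministic, and $\Lambda_*=\Lambda$. In particular, for $\mathbf P^\Lambda$-almost every path, the sequence $\bs^n=\mathcal F(-n)$, $T_n=n$, leads to the limit $\mathbf P^\Lambda$ in Theorem \ref{limits}.\epf

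\section{Proofs: equilibria}

In this section we assume (\ref{M}). A \textit{test function} is a continuous function $f\geq0$, not identically zero, with compact support in $(0,\infty)$. Set
\[
u_f(t,x):=E\Big[1-\exp\Big(-\sum\nolimits_if(F_i^{(x)}(t))\Big)\Big],\qquad A_f(x):=\frac1x\int_0^\infty u_f(t,x)\dd t,
\]
with $u_f(t,x):=0$ for $t<0$. Both are increasing, concave and subadditive in $f$. A random point measure $Z$ is an equilibrium if and only if, for all $f$ and $t$,
\begin{equation}\label{inv}
E\big[e^{-\langle Z,f\rangle}\big]=E\Big[\prod\nolimits_{x\in Z}(1-u_f(t,x))\Big].
\end{equation}
Let $m_f(t,x)\geq u_f(t,x)$ be the mean in (\ref{mto}). We have
\[
\frac1x\int_0^\infty m_f(t,x)\dd t=E\int_0^\infty f(xe^{-\xi(r)})(xe^{-\xi(r)})^{a-1}\dd r .
\]
By the renewal theorem, this is bounded in $x$ and converges as $x\to\infty$ to $\overline f:=\mu^{-1}\int f(y)y^{a-2}\dd y$. In particular $A_f$ is bounded. Self-similarity gives
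\begin{equation}\label{scaling}
A_f(rx)=r^{a-1}A_{f(r\cdot)}(x).
\end{equation}
Since $|u_f-u_g|\leq m_{|f-g|}$, it follows that $A_f$ is uniformly continuous as a function of $\log x$.

\subsection{Estimates for a single particle}

\subsubsection{The tagged fragment}

Let $\tau_y:=\inf\{t:X(t)\leq y\}$. Under $P_x$, as $x\to\infty$, the overshoot $\log(y/X(\tau_y))$ converges in law to the density $\mu^{-1}\Pi((w,\infty))$, $w>0$ (see \cite{BHS}). The renewal measure of $\xi$ is uniformly bounded on unit intervals and $\Pi$ has an exponential tail. So for some $\eta_0>0$,
\begin{equation}\label{over}
P_x(X(\tau_y)\leq y/K)\leq CK^{-\eta_0},\qquad x\geq y,\ K\geq1 .
\end{equation}
We show at the end of the Appendix that, decreasing $\eta_0$ if necessary,
\begin{equation}\label{smallI}
P(I\leq z)\leq Cz^{1+\eta_0},
\end{equation}
and that $I$ has a density $h$ which is a.e.\ positive near $\infty$.

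We also need a smoothing property. Choose $\delta>0$ so small that
\[
\int_{(0,\delta)}(e^{2aw}-1)\Pi(\dd w)<\Pi([\delta,\infty)).
\]
Let $S_1<S$ be the first two times at which $\xi$ jumps by at least $\delta$, let $J_1,J_2$ be these jumps, and let $\xi'$ be the sum of the smaller jumps. Let $\mathcal G$ be generated by $S,J_1,J_2$ and $(\xi'(r),r\leq S)$. Then $\xi(S)$ is $\mathcal G$-measurable and has an exponential moment. Given $\mathcal G$, the time $S_1$ is uniform on $(0,S)$, and $I_S:=\int_0^Se^{-a\xi(r)}\dd r$ is a function of $S_1$ with derivative $(1-e^{-aJ_1})e^{-a\xi'(S_1)}$. So $I_S$ has a conditional density $\varrho$ given $\mathcal G$, with
\[
\|\varrho\|_\infty\leq Ce^{a\xi'(S)}/S .
\]
This bound is in $L^{3/2}$ by the choice of $\delta$. By H\"older's inequality, decreasing $\eta_0$ again,
\begin{equation}\label{smooth}
E\big[\|\varrho\|_\infty;\xi(S)\geq w\big]\leq Ce^{-\eta_0w},\qquad w\geq 0 .
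\end{equation}
Since $I=I_S+e^{-a\xi(S)}I'$ with $I'$ an independent copy of $I$, the conditional density of $I$ given $\mathcal G$ is at most $\|\varrho\|_\infty$. In particular $h$ is bounded.

Finally, let $\mathcal E$ be an event in the past of a stopping time $\tau$ of $X$, on which $0<X(\tau)\leq y$. With $C$ a median of $I$, the Markov property gives
\begin{equation}\label{median}
P_x(\mathcal E)\leq2P_x(\mathcal E,\ \tau<x^aI\leq\tau+Cy^a).
\end{equation}
Therefore
\begin{equation}\label{sup}
P_x(0<X(t)\leq y)\leq C(y/x)^a\qquad\text{and}\qquad m_f(t,x)\leq C_fx^{1-a}.
\end{equation}

\subsubsection{Bounds and asymptotics for $u_f$}

By the branching property and (\ref{mto}), the process $u_f(t-s,X(s))/X(s)$, $0\leq s\leq t$, is a bounded right-continuous submartingale. So for every stopping time $\tau$,
\begin{equation}\label{basic}
\frac{u_f(t,x)}x\leq E_x\left[\frac{f(X(t))}{X(t)};t<\tau\right]+E_x\left[\frac{u_f(t-\tau,X(\tau))}{X(\tau)}\right].
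\end{equation}
For $k\in\mathbb Z$, and an exponent $\eta>0$ chosen in the next lemma, set
\[
\Delta_k:=(2^{k-1},2^k],\qquad B_k^f:=\sup_{\Delta_k}A_f,\qquad b_k^f:=\sum_{i\geq0}2^{-\eta i}B_{k-i}^f .
\]

\begin{lemma}\label{bounds}
There are $\eta>0$ and $C$, independent of $f$, such that the following bounds hold whenever $x\in\Delta_k$, $L\geq1$, and $m$ is an integer such that $f$ is supported in $(0,2^m]$.

$\mathrm{(i)}$ $A_f(x)\leq Cb_m^f$ if $k>m$.

$\mathrm{(ii)}$ $u_f(t,x)\leq x^{1-a}(Cb_k^f+C_fx^{-\eta})$.

$\mathrm{(iii)}$ $\int_{Lx^a}^\infty u_f(t,x)\dd t\leq CL^{-1}x\,b_k^f$.

$\mathrm{(iv)}$ $T^{-1}\int_T^{2T}u_f(t,x)\dd t\leq Cx^{1-a}2^{-\eta|k-m|}b_m^f$, where $T=2^{am}$.
\end{lemma}

\pf Each bound comes from (\ref{basic}) and holds for all sufficiently small $\eta$. Except in (ii), the first term of (\ref{basic}) vanishes at the times considered.

(i) Take $\tau=\tau_{2^m}$, integrate in $t$ and use (\ref{over}).

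(ii) Take $\tau=x^aI_S$. The second term is at most $x^{-a}E[\|\varrho\|_\infty A_f(xe^{-\xi(S)})]$. On $\{t<\tau,\,X(t)\leq2^m\}$ we have $\xi(S)\geq\log(2^{-m}x)$. By (\ref{median}) at time $t$, the first term is thus at most $C_fx^{-a}E[\|\varrho\|_\infty;\xi(S)\geq\log(2^{-m}x)]$. Now apply (\ref{smooth}) to both terms.

(iii) Take $\tau=Lx^a$. By (\ref{sup}),
\[
P_x(X(\tau)\in\Delta_{k-i})\leq G(L)\wedge C2^{-ai}\leq CL^{-1}2^{-ai/2}.
\]

(iv) Take $\tau=T\vee\tau_{2^m}$. The integral is at most $x\sum_{i\geq0}q_iB_{m-i}^f$, where $q_i:=P_x(\tau\leq2T,\,X(\tau)\in\Delta_{m-i})$. It suffices to show that
\[
q_i\leq C2^{a(m-k)}2^{-\eta|k-m|}2^{-\eta i}.
\]
If $k\leq m$, then $\tau=T$ and $q_i\leq C2^{a(m-k-i)}$ by (\ref{sup}), while $q_i=0$ for $i<m-k$. This is enough. If $k>m$, then (\ref{median}) and (\ref{smallI}) give $q_i\leq C2^{a(m-k)(1+\eta_0)}$, while (\ref{over}) and (\ref{sup}) give $q_i\leq C2^{-(\eta_0\wedge a)i}$. Take a geometric mean of these two bounds, with a small weight on the second.\epf

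\begin{lemma}\label{profile}
The limit $c(f):=\lim_{x\to\infty}A_f(x)$ exists, and with $h_x(t):=x^{-a}h(tx^{-a})$,
\[
\int_0^\infty\left|x^{-1}u_f(t,x)-c(f)h_x(t)\right|\dd t\to0\quad\text{as }x\to\infty .
\]
If $a=1$, then $c(f)=0$.
\end{lemma}

\pf Fix $y$ above the support of $f$, and let
\[
v(t,x):=E_x[u_f(t-\tau_y,X(\tau_y))/X(\tau_y)],
\]
which is at least $u_f(t,x)/x$ by (\ref{basic}). As $x\to\infty$,
\[
\int v(t,x)\dd t=E_x[A_f(X(\tau_y))]\to c_y:=\frac1\mu\int_0^\infty A_f(ye^{-w})\Pi((w,\infty))\dd w .
\]
Put $c(f):=\limsup_{x\to\infty}A_f(x)$. Then $c_y\geq c(f)$, and Fatou's lemma gives $c_y\to c(f)$ as $y\to\infty$. If $A_f(y_n)$ had a smaller limit for some $y_n\to\infty$, uniform continuity would give $\limsup c_{y_n}<c(f)$. So $A_f\to c(f)$.

Let $V_x$ be the measure with density $s\mapsto x^av(x^as,x)$. As $x\to\infty$ we have $x^{-a}\tau_y\to I$. By the Markov property of $\xi$ at a large fixed time, the overshoot is asymptotically independent of $I$. Also $u_f(t,x')/x'\leq C_fH(ty^{-a})$ for $x'\leq y$. Hence $V_x\to c_yh(s)\dd s$ weakly.

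Now apply the Markov property at $S$. Up to an error of total variation at most $CP(xe^{-\xi(S)}\leq y)$, we have $V_x=E[\varrho*\widetilde V_x]$, where $\widetilde V_x$ is the image of $V_{xe^{-\xi(S)}}$ under multiplication by $e^{-a\xi(S)}$. Convolution with an integrable function turns weak convergence into convergence in $L^1$. By dominated convergence, $\|v(\cdot,x)-c_yh_x\|_1\to0$. The integral in the statement thus has upper limit at most $2(c_y-c(f))$, and we let $y\to\infty$.

Suppose that $a=1$. Fix $s$ with $P(F_2(s)>0)>0$, and write $U_i(t):=u_f(tx,xF_i(s))$. By the branching property,
\[
u_f((s+t)x,x)\leq E\Big[\sum\nolimits_iU_i(t)-U_1(t)U_2(t)\Big].
\]
Integrate over $t\geq0$ and let $x\to\infty$. Both the left side and $E\int\sum_iU_i$ tend to $c(f)G(s)$, so that $E\int U_1U_2\to0$. But $U_i\to c(f)h(\cdot/F_i(s))$ in $L^1$. Since $h$ is positive near $\infty$, Fatou's lemma forces $c(f)=0$.\epf

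\begin{lemma}\label{lower}
There is $\varepsilon\in(0,1)$ such that, for $\theta>0$ and $x\geq2$,
\[
A_{\theta f}(x)\geq\theta(\overline f+o(1))-C_f\theta^{1+\varepsilon}w(x),\qquad
w(x):=\begin{cases}1&\text{if }a>1,\\ \log x&\text{if }a=1,\\ x^{(1-a)\varepsilon}&\text{if }a<1,\end{cases}
\]
where $o(1)$ tends to $0$ as $x\to\infty$ and does not depend on $\theta$.
\end{lemma}

\pf Choose $\varepsilon$ with $1-a\varepsilon\geq q$. Let $N_t$ be the number of terms of $F^{(x)}(t)$ in the support of $f$, and let $y_0$ be the minimum of this support. As $1-e^{-z}\geq z-z^{1+\varepsilon}$, it suffices to prove that $\int E[N_t^{1+\varepsilon}]\dd t\leq Cxw(x)$.

For a dislocation $d$, let $N_t^{d,j}$ be the contribution to $N_t$ of its $j$-th piece. Order any two of the $N_t$ fragments according to the ranks of their ancestors at the dislocation that separated them. We have $N_t^{1+\varepsilon}\leq2\sum_{n\leq N_t}n^\varepsilon$, and $z\mapsto z^\varepsilon$ is subadditive, so
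\[
N_t^{1+\varepsilon}\leq2N_t+2\sum_d\sum_{j\geq2}N_t^{d,j}\Big(\sum_{i<j}N_t^{d,i}\Big)^\varepsilon .
\]
Condition on the past at a dislocation of a mass $y$ with ratios $\bs$. The pieces then evolve independently, and by (\ref{sup}),
\[
\sum_{i<j}E[N_t^{d,i}]\leq C\sum_{i<j}(ys_i)^{1-a}\leq Cy^{1-a}s_j^{-a},\qquad\int E[N_t^{d,j}]\dd t\leq Cys_j .
\]
Jensen's inequality and the compensation formula now bound $\int E[N_t^{1+\varepsilon}]\dd t$ by
\[
Cx+Cx\int\sum_{j\geq2}s_j^{1-a\varepsilon}\nu(\dd\bs)\;E\int_0^\infty(xe^{-\xi(r)})^{(1-a)\varepsilon}\mathbf 1_{\{xe^{-\xi(r)}\geq y_0\}}\dd r\leq Cxw(x).
\]
This is the required estimate.\epf

\subsection{A maximal inequality}

From now on $Z$ is an equilibrium and $n_k:=Z(\Delta_k)$. The following lemma takes the place of an assumption on $E[n_k]$.

\begin{lemma}\label{maximal}
Let $g$ be a test function, $D\geq1$ and $\beta_k>0$. Suppose that for all large $k$ and all $x\in\Delta_k$,
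\[
\sup_tu_g(t,x)\leq D\beta_k\qquad\text{and}\qquad\int_0^{D2^{ak}}u_g(t,x)\dd t\geq D^{-1}2^{ak}\beta_k .
\]
Then for $\delta>0$, with a constant that depends only on $D$ and $\delta$,
\[
P\big(\limsup_{k\to\infty}n_k\beta_k>\delta\big)\leq C(D,\delta)\,E\big[1-e^{-\langle Z,g\rangle}\big].
\]
\end{lemma}

\pf Condition on $Z$. On the event in question, pick a large $k$ with $n_k\beta_k>\delta$. Put $T=D2^{ak}$ and $\Sigma(t)=\int_{\Delta_k}u_g(t,x)Z(\dd x)$. This function is at most $Dn_k\beta_k$, and its average over $[0,T]$ is at least $D^{-2}n_k\beta_k$. So $\Sigma(t)\geq\delta/(2D^2)$ on a proportion at least $1/(2D^3)$ of $[0,T]$.

The variable $Y_t:=1-e^{-\langle Z_t,g\rangle}\in[0,1]$ has conditional mean at least $1-e^{-\Sigma(t)}$. Hence, for some $c=c(D,\delta)$, we have $T^{-1}\int_0^TY_t\,\dd t>c$ with conditional probability at least $c$. On the other hand, $Y$ is a stationary process, and the maximal ergodic inequality states that
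\[
P\Big(\sup_{T>0}\frac1T\int_0^TY_t\,\dd t>c\Big)\leq E[Y_0]/c .
\]
The lemma follows with $C(D,\delta)=c^{-2}$.\epf

We shall apply this to functions $\theta g$ with a constant $D$ that does not depend on $\theta\in(0,1]$. The bound then tends to $0$ with $\theta$, because $Z$ is finite on compact sets.

\subsection{Proof of Theorem \ref{equilibria}}

\subsubsection{The case $\alpha>-1$}

Fix $f$ and $\theta$. For large $x$, Lemma \ref{lower}, used with a small multiple of $x^{a-1}$ in place of $\theta$, gives $\int u_{\theta f}(t,x)\dd t\geq cx^a$, where $c$ does not depend on $\theta$. Moreover $\int_{Lx^a}^\infty u_{\theta f}(t,x)\dd t\leq x^a\int_L^\infty H$. So Lemma \ref{maximal} applies to $\theta f$ with $\beta_k=1$ and $\delta=1/2$. Letting $\theta\to0$, we find that a.s.\ $n_k=0$ for large $k$.

Thus, for each $y>0$, $Z$ has finitely many atoms above $y$, and their descendants become extinct. Hence $P(Z_t((y,\infty))>0)\to0$ as $t\to\infty$, and $Z=0$.

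\subsubsection{The case $\alpha<-1$}

By Lemma \ref{lower} and the bound $u_f\leq m_f$, we have $c(\theta f)/\theta\to\overline f$ as $\theta\to0$. In particular $c(f)>0$.

\textbf{Existence.} The Laplace functional of $Z^{(m),\rho}$ is $\exp(-\rho A_f(m))$, and (\ref{mto}) gives $E[Z^{(m),\rho}(\Delta_k)]\leq C\rho2^{k(a-1)}$. So $Z^{(m),\rho}$ converges in law to a point measure with Laplace functional $\exp(-\rho c(f))$. The limit has mean $\rho\overline f$, which is the announced intensity.

For fixed $t$,
\[
E\Big[\prod\nolimits_{x\in Z^{(m),\rho}}(1-u_f(t,x))\Big]=\exp\Big(-\frac\rho m\int_t^\infty u_f(s,m)\dd s\Big)\to e^{-\rho c(f)} .
\]
The function $u_f(t,\cdot)$ is continuous and vanishes near $0$. By (\ref{median}) and (\ref{smallI}), it is $O(x^{1-a-a\eta_0})$ at infinity. The atoms above $2^k$ thus change the left side by $O(2^{-ka\eta_0})$, uniformly in $m$, and the same holds for the limit measure. We may therefore pass to the limit, which gives (\ref{inv}). So $\chi_\rho$, and hence any mixture of these laws, is the law of an equilibrium.

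\textbf{Classification.} Fix a test function $g$. For small $\theta$, Lemma \ref{maximal} applies to $\theta g$ with $\beta_k=\theta2^{k(1-a)}$ and a fixed $D$. This follows from (\ref{sup}), Lemma \ref{lower}, and Lemma \ref{bounds} (iii) with $b_k^{\theta g}\leq C\theta$. Taking $\delta=1$ and letting $\theta\to0$, we obtain
\begin{equation}\label{growth}
\sup_{k\geq0}n_k2^{k(1-a)}<\infty\quad\text{a.s.}
\end{equation}
Let $t_m$ be uniform on $[2^{am},2^{am+1}]$ and independent of $Z$. For any test function $f$, we claim that a.s.
\[
E\Big[\int\Big|u_f(t_m,x)-\frac{c(f)}{c(g)}u_g(t_m,x)\Big|Z(\dd x)\;\Big|\;Z\Big]\to0\quad\text{as }m\to\infty .
\]
Indeed, for fixed $J$, the contribution of the sets $\Delta_k$ with $|k-m|\leq J$ tends to $0$, by (\ref{growth}) and Lemma \ref{profile}. The integrand vanishes for small $x$. By (\ref{growth}) and Lemma \ref{bounds} (iv), the other sets contribute at most a random constant times $2^{-\eta J}$.

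Set $\rho_m:=\langle Z,u_g(t_m,\cdot)\rangle/c(g)$. We have $\sup_xu_f(t,x)\to0$ as $t\to\infty$, because $u_f(t,x)\leq C_fx^{1-a}\wedge H(tx^{-a})$. So (\ref{inv}) and the claim give
\[
E\big[e^{-\langle Z,f\rangle}\big]=\lim_mE\big[e^{-\rho_mc(f)}\big]\quad\text{for all }f .
\]
Taking $f=\theta g$ with $\theta\to0$ shows that $(\rho_m)$ is tight. If $\rho$ is a subsequential limit in law, then $E[e^{-\langle Z,f\rangle}]=E[e^{-\rho c(f)}]$, which is the required mixture. The numbers $c(\theta g)$ fill an interval, so this identity determines the law of $\rho$.

\subsubsection{The case $\alpha=-1$}

Here $A_f(x)\to0$, so a non-empty equilibrium would need $n_k$ to become large. We show that $A_f$ varies slowly, up to constant factors, and that this forces $(n_k)$ to be tight.

\textbf{Step 1. A lower bound.} Let $g$ be any test function. Lemma \ref{lower}, with $\theta$ a small multiple of $(\log x)^{-1/\varepsilon}$, gives for large $x$
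\begin{equation}\label{polylog}
A_g(x)\geq c_g(\log x)^{-1/\varepsilon}.
\end{equation}
By Lemmas \ref{profile} and \ref{bounds} (ii), $\overline u(y):=\sup_{t\geq0,\,x\geq y}u_g(t,x)$ tends to $0$ as $y\to\infty$. Start from a large mass $x$, stop each fragment when it first enters $(0,x/2]$, and keep those of mass at least $x/K$. There are at most $K$ of them. If $x_i$ and $t_i$ are their masses and stopping times, then
\[
u_g(t,x)\geq(1-K\overline u(x/K))\,E\Big[\sum\nolimits_iu_g(t-t_i,x_i)\Big].
\]
Since $E[\sum_ix_i]=xP_x(X(\tau_{x/2})\geq x/K)$, (\ref{over}) yields, for each $K>2$,
\begin{equation}\label{step}
A_g(x)\geq(1-CK^{-\eta_0}-o(1))\inf_{[x/K,\,x/2]}A_g\quad\text{as }x\to\infty,
\end{equation}
where $C$ does not depend on $g$.

\textbf{Step 2. Slow variation.} Fix $K>2$ with $1-CK^{-\eta_0}>2^{-\eta/2}$. Fix a test function $f$ with $\mathbf 1_{[1/2,1]}\leq f\leq\mathbf 1_{[1/4,2]}$, and set $f_l:=f(2^{-l}\cdot)$. By (\ref{scaling}), $b_k^{\theta f_l}=b_{k-l}^{\theta f}$. Let $g:=\sum_{|l|\leq l_0}f_l$, with $l_0$ so large that $g\geq f(r\cdot)$ for all $r\in[1/4,K]$. Write $B_k$ and $b_k$ for $B_k^{\theta f}$ and $b_k^{\theta f}$. In this step the constants $C$ do not depend on $\theta\in(0,1]$, while the meaning of ``large'' may.

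By (\ref{scaling}), $A_{\theta g}\geq B_j$ on $[2^j/K,2^{j+1}]$. For large $j$, induction with (\ref{step}) then gives $A_{\theta g}\geq2^{-\eta(k-j)/2}B_j$ on $[2^j/K,2^k]$ for all $k\geq j$. Sum over $j$, and use (\ref{polylog}) to absorb the terms with small $j$. We get, for large $k$,
\[
b_k\leq CA_{\theta g}(x),\qquad x\in\Delta_k .
\]
By Lemma \ref{bounds} (i), $b_k\leq Cb_m$ for $k\geq m\geq1$. By subadditivity, for large $k$ and $x\in\Delta_k$,
\[
A_{\theta g}(x)\leq b_k^{\theta g}\leq\sum\nolimits_{|l|\leq l_0}b_{k-l}\leq Cb_k .
\]
Let $\underline A_k$ be the infimum of $A_{\theta g}$ over $[x_\theta,2^k]$, where $x_\theta$ is large and fixed. The preceding bounds, together with (\ref{step}) for arbitrarily large $K$, give
\begin{equation}\label{slow}
C^{-1}b_k\leq\underline A_k\leq Cb_k\ \text{ for large }k,\qquad\underline A_{k+1}/\underline A_k\to1 .
\end{equation}

\textbf{Step 3. Conclusion.} By Step 2, (\ref{polylog}) and Lemma \ref{bounds} (ii) and (iii), Lemma \ref{maximal} applies to $\theta g$ with $\beta_k=b_k^{\theta f}$ and a fixed $D$. Hence
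\[
\Gamma_\theta:=\limsup_{k\to\infty}n_kb_k^{\theta f}\to0\quad\text{in probability as }\theta\to0 .
\]
By concavity $\Gamma_\theta\leq\Gamma_1\leq\Gamma_\theta/\theta$, so all these variables are a.s.\ finite.

Average (\ref{inv}) over $t\in[2^m,2^{m+1}]$ and use Lemma \ref{bounds} (iv). For $m>l$ we obtain
\begin{equation}\label{final}
E\big[1-e^{-\theta n_l}\big]\leq E\Big[1\wedge Cb_{m-l}^{\theta f}\sum\nolimits_{k\geq l-2}2^{-\eta|k-m|}n_k\Big].
\end{equation}
By (\ref{slow}), $b_{m-l}^{\theta f}\leq C2^{\eta|k-m|/2}b_k^{\theta f}$ once $k$ and $m$ are large enough in terms of $\theta$ and $l$. Here $C$ depends on neither. Letting $m\to\infty$ in (\ref{final}) gives
\[
\sup_lE\big[1-e^{-\theta n_l}\big]\leq E[1\wedge C\Gamma_\theta],
\]
which tends to $0$ with $\theta$. So the family $(n_l)_{l\in\mathbb Z}$ is tight.

Now use (\ref{final}) again, with $\theta=1$ and $m\to\infty$. For fixed $J$, the terms with $|k-m|\leq J$ tend to $0$ in probability, since $(n_k)$ is tight and $b_m^f\to0$. The sum of the other terms has upper limit at most $C2^{-\eta J/2}\Gamma_1$. Letting $J\to\infty$, we conclude that $n_l=0$ a.s.\ for every $l$.\epf

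\section{Appendix}

\subsection{Proof of Lemma \ref{Gumbel}}

We write $\log I$, after exponential tilting, as a sum of independent variables, and prove a local limit theorem for this sum. Related product representations of $I$ can be found in \cite{PS}.

Let $\phi$ be the Laplace exponent of $a\xi$ and $\overline\Pi(w):=\Pi((w/a,\infty))$. Since there is no drift,
\[
\ell(z):=\phi(z)/z=\int_0^\infty e^{-zw}\,\overline\Pi(w)\dd w,
\]
and $\ell(q)$ decreases to $0$ as $q\to\infty$. By \cite{CPY}, $I$ has all positive moments and $E[I^{z-1}]=\ell(z)E[I^z]$ for $z\geq1$. This extends analytically to $\mathrm{Re}\,z\geq1$.

Let $I_q$ have the law of $I$ biased by $I^q$. Let the $W_p$ be independent, with densities $e^{-pw}\overline\Pi(w)/\ell(p)$. The recursion for the moments says that, with independent terms on the right,
\begin{equation}\label{factor}
\log I_q\overset{\mathrm{law}}{=}\log I_{q+1}-W_{q+1},\qquad q\geq0 .
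\end{equation}

We use three elementary properties of $W_p$.
\begin{itemize}
\item Since $\overline\Pi$ is non-increasing, $pW_p$ is stochastically smaller than a standard exponential variable. After biasing by $W_p^2$, it is smaller than a Gamma variable of parameter $3$. So $E[W_p^2]\leq2/p^2$ and $E[W_p^3]\leq3E[W_p^2]/p$.
\item A variable $W$ with a non-increasing density on $(0,\infty)$ is a mixture of uniform laws on intervals $(0,v)$, so $\mathrm{Var}\,W\geq E[W^2]/4$.
\item Since $\overline\Pi$ is bounded below near $0$, $E[W_p^2]\geq cp^{-3}/\ell(p)$ for $p\geq1$.
\end{itemize}

We have $E[I_q^2]/E[I_q]^2=\ell(q+1)/\ell(q+2)\leq(q+2)/(q+1)$, so $I_q/E[I_q]\to1$ in probability. Iterating (\ref{factor}), we obtain for $q\geq1$
\[
Y_q:=q(\log I_q-m_q)\overset{\mathrm{law}}{=}-q\sum_{k\geq1}(W_{q+k}-E[W_{q+k}]),\qquad m_q:=E[\log I_q].
\]
The variance $v_q^2$ of $Y_q$ is at least $c/\ell(q)$, so it tends to $\infty$. The Lyapunov ratio of the sum is $O(1/v_q)$. Hence $Y_q/v_q$ is asymptotically standard normal.

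Fix $B\geq1$ and let $|v|\leq Bp$. Put $d:=1/(Bp)$ and let $W_p'$ be an independent copy of $W_p$. By the first two properties,
\begin{align*}
1-|E[e^{ivW_p}]|^2&\geq\frac{v^2}3E\big[(W_p-W_p')^2;\,W_p,W_p'\leq d\big]\\
&\geq\frac{v^2}6P(W_p\leq d)\,E[W_p^2;W_p\leq d]\geq c_Bv^2E[W_p^2].
\end{align*}
Therefore $|E[e^{ivY_q}]|\leq\exp(-c_Bv^2v_q^2/2)$ for $|v|\leq B$. Let $\psi$ be a continuous integrable function whose Fourier transform has compact support. By Fourier inversion and dominated convergence, $\sqrt{2\pi}\,v_qE[\psi(Y_q)]\to\int\psi$, and $v_qE[\psi(Y_q-y)]$ is bounded uniformly in $q$ and $y$. By the usual approximation argument (\cite{Br}, Section 10.2), the measures $\sqrt{2\pi}\,v_qP(Y_q\in\cdot)$ converge vaguely to Lebesgue measure, and they give uniformly bounded mass to unit intervals. With $t=e^{m_q}$, it follows that
\[
G(te^{s/q})=E[I^q]\,t^{-q}\,E[e^{-Y_q};Y_q>s]\sim\frac{E[I^q]\,t^{-q}}{\sqrt{2\pi}\,v_q}\,e^{-s}.
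\]

Now $m_q$ is the derivative of the strictly convex function $q\mapsto\log E[I^q]$. So $t=e^{m_q}$ is continuous and increasing in $q$, and
\[
q/\phi(q)\leq t\leq(q+1)/\phi(q+1).
\]
In particular $t\to\infty$, so $G$ is positive. Define $\lambda(t):=\phi(q)$, and $\lambda:=\phi(1)$ on $[0,e^{m_1}]$. Then $q\leq t\lambda(t)\leq q+1$, and $te^{s/q}=t+(s+o(1))/\lambda(t)$. As $G$ is monotone, the first limit of the lemma follows, locally uniformly in $s$.

For the second limit, set $t'=t+s/\lambda(t)$. Then $G(t'+1/\lambda(t'))/G(t)\to e^{-s-1}$, which forces $\lambda(t)/\lambda(t')\to1$. Finally, $\lambda(\infty)=\phi(\infty)$ is the total mass of $\nu$.\epf

\subsection{Two properties of $I$ under (\ref{M})}

By (\ref{factor}), $I$ has the law of $I_1e^{-W_1}$, so it has a density $h$. The density of $W_1$ is positive near $0$. By Lemma \ref{Gumbel}, for each $\delta>0$ the law of $I_1$ charges $[z,(1+\delta)z]$ for all large $z$. Hence $h$ is a.e.\ positive near $\infty$. Moreover,
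\[
E[I^{-1-\eta_0}]=E[I^{-\eta_0}]\int_0^\infty e^{\eta_0w}\,\overline\Pi(w)\dd w .
\]
For small $\eta_0$ the integral is finite by (\ref{M}). The first factor is finite because $h$ is bounded, which was shown in Section 3.1.1 without using (\ref{smallI}). Markov's inequality now gives (\ref{smallI}).

\end{document}
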